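# When do Taylor series converge in de Branges–Rovnyak and weighted Dirichlet spaces?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the de Branges–Rovnyak spaces $\mathcal H(b)$ in which every Taylor series converges in norm. The weight $1-|b|^2$ must be in $A_2$, and on each arc where it is small, $b$ must be close to a multiple of a monomial. For each superharmonically weighted Dirichlet space and each $\alpha\in[0,1]$, we give a necessary and sufficient condition for $(C,\alpha)$-summability of Taylor series, and we find the critical order. Finally, we prove that in all these Dirichlet spaces Taylor series converge on the circle outside a set of capacity zero, and that this is sharp.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on $\mathbb T$. For an arc $I$, write $|I|=m(I)$ and
$$\langle g\rangle_I=\frac1{|I|}\int_I g\,dm,\qquad \operatorname{osc}_I g=\big\langle|g-\langle g\rangle_I|\big\rangle_I .$$
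A weight $v$ is in $A_2$ if $[v]_{A_2}:=\sup_I\langle v\rangle_I\langle v^{-1}\rangle_I<\infty$. The norm of $L^2(m)$ is $\|\cdot\|$, and $s_nf$ is the $n$th Taylor polynomial of $f$.

### 1.1. De Branges–Rovnyak spaces

For $b$ in the unit ball of $H^\infty$, the space $\mathcal H(b)$ is the range of $(I-T_bT_{\bar b})^{1/2}$ on $H^2$, with the range norm. It contains the polynomials exactly when $b$ is non-extreme, and they are then dense [Sa2]. In that case there is a unique outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ a.e. on $\mathbb T$.

The following is known about Taylor series in $\mathcal H(b)$.

- *A sufficient condition for convergence.* Sarason [Sa1, Sa2] proved that $\mathcal H(b)=aH^2$ if and only if $|a|^2\in A_2$ and $\inf_{\mathbb D}(|a|+|b|)>0$. Taylor series then converge, by [HMW].
- *A necessary condition.* Ghara, Mashreghi and Ransford [GMR] showed that convergence forces $1/(1-|b|^2)\in L^1$.
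- *Counterexamples.* Partial sums, Cesàro means and dilations can all diverge [EFKMR]; see also [MR1, MPR2, PR]. Recently Ransford [Ra] constructed a space with $1/(1-|b|^2)\in L^1$ that admits no convergent summability method.

Our main theorem closes the gap between the necessary and the sufficient condition.

**Theorem A.** *For non-extreme $b$, the following are equivalent.*

(i) *$s_nf\to f$ in $\mathcal H(b)$ for every $f\in\mathcal H(b)$.*

(ii) $\displaystyle\ \sup_I\ \Big\langle\frac1{1-|b|^2}\Big\rangle_I\,\Big(1-\max_{n\ge0}\big|\langle\bar z^{\,n}b\rangle_I\big|^2\Big)<\infty.$

(iii) *$|a|^2\in A_2$, and there is $C$ such that every arc $I$ admits an integer $n\ge0$ with $\operatorname{osc}_I(\bar z^{\,n}b)\le C\langle|a|\rangle_I$.*

Section 6 shows that this class is strictly larger than Sarason's, and that no condition on the boundary modulus of $b$ alone can describe it.

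### 1.2. Weighted Dirichlet spaces

Let $\omega$ be a positive superharmonic function on $\mathbb D$. The space $\mathcal D_\omega$ has squared norm $|f(0)|^2+\mathcal D_\omega(f)$, where $\mathcal D_\omega(f)=\int_{\mathbb D}|f'|^2\omega\,dA$ and $dA$ is normalized area. It embeds in $H^2$, and polynomials are dense in it. There is a finite positive measure $\mu$ on $\overline{\mathbb D}$ with
$$\omega(z)=\int_{\mathbb D}\log\Big|\frac{1-\bar\zeta z}{\zeta-z}\Big|\frac{2\,d\mu(\zeta)}{1-|\zeta|^2}+\int_{\mathbb T}\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta).$$

Put $A_j^\alpha=\binom{j+\alpha}{j}$ and $\sigma_n^\alpha f=\sum_{k=0}^n(A^\alpha_{n-k}/A_n^\alpha)\hat f(k)z^k$, so that $\sigma_n^0=s_n$. We say that *$(C,\alpha)$ converges in $\mathcal D_\omega$* if $\sigma^\alpha_nf\to f$ in norm for all $f\in\mathcal D_\omega$.

Mashreghi and Ransford [MR2] proved that $(C,1)$ always converges. Mashreghi, Parisé and Ransford [MPR1] proved that $(C,\alpha)$ always converges for $\alpha>1/2$, and that $(C,1/2)$ fails for $\mu=\delta_1$. See [BB, GGR] for extensions to Nörlund means and higher-order spaces. We determine what happens for each individual weight. For $n\ge2$ set
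$$r_n=1-\frac1n,\qquad W_n(x)=\int_{\overline{\mathbb D}}\frac{d\mu(\zeta)}{|x-r_n\zeta|^2}\quad(x\in\mathbb T).$$
If $\omega$ is harmonic, then $W_n(x)=\omega(r_nx)/(1-r_n^2)$.

**Theorem B.**

(a) *Taylor series converge in $\mathcal D_\omega$ if and only if $\sup_n[W_n]_{A_2}<\infty$.*

(b) *Let $0<\alpha\le1$. Then $(C,\alpha)$ converges in $\mathcal D_\omega$ if and only if there is $C$ such that, for all $n$, all arcs $I$, and both $v=W_n$ and $v=1/W_n$,*
$$\int_I\Big(\int_I\frac{n\,v(y)\,dm(y)}{(1+n|x-y|)^{1+\alpha}}\Big)^2\frac{dm(x)}{v(x)}\le C\int_Iv\,dm. \tag{1.1}$$

(c) *$(C,\alpha)$ converges for $\alpha>\alpha(\omega)$ and fails for $0\le\alpha<\alpha(\omega)$, where*
$$\alpha(\omega)=\inf\Big\{\gamma\ge0:\ \sup_{n,I}\frac{\langle W_n\rangle_I\langle W_n^{-1}\rangle_I}{(1+n|I|)^{2\gamma}}<\infty\Big\}\in[0,\tfrac12].$$

**Corollary.** *Let $\omega$ be harmonic.*

1. *Taylor series converge in $\mathcal D_\omega$ if and only if $d\mu=v\,dm$ with $v\in A_2$.*
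2. *If $\operatorname{supp}\mu\ne\mathbb T$, then $\alpha(\omega)=1/2$.*
3. *If $d\mu=|1-\zeta|^s\,dm$ with $s>1$, then $\alpha(\omega)=(s-1)/(2s)$.*

*In particular, every critical order in $[0,1/2]$ occurs.*

Pointwise convergence, in contrast, needs no hypothesis on $\omega$. Let $\mathcal P[u]$ denote the Poisson integral. For real $u\in L^2$ put
$$\mathcal E(u)=\|u\|^2+\int_{\mathbb D}|\nabla\mathcal P[u]|^2\omega\,dA.$$
The capacity $c_\omega(E)$ of $E\subset\mathbb T$ is the infimum of $\mathcal E(u)$ over all $u\ge0$ such that $u\ge1$ a.e. on a neighbourhood of $E$.

**Theorem C.** *There is an absolute constant $C$ such that, for all $\omega$, all $f\in\mathcal D_\omega$ and all $t>0$,*
$$c_\omega\big\{x\in\mathbb T:\sup_n|s_nf(x)|>t\big\}\le Ct^{-2}\big(\|f\|^2+\mathcal D_\omega(f)\big).$$
*The Taylor series of $f$ converges on $\mathbb T$ outside a set of $c_\omega$-capacity zero. Conversely, if $c_\omega(E)=0$, then the Taylor series of some $f\in\mathcal D_\omega$ diverges at every point of $E$.*

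For $\omega=(1-|z|^2)^s$, the convergence statement is the theorem of Beurling [Be] when $s=0$, of Salem and Zygmund [SZ] when $0<s<1$, and of Carleson [Ca] when $s=1$. Our proof uses the Carleson–Hunt inequality.

## 2. Preliminaries

Let $P_+$ be the orthogonal projection of $L^2$ onto $H^2$, and let $P_-=I-P_+$. Put $e_\lambda=(1-|\lambda|^2)^{1/2}/(1-\bar\lambda z)$, so that $\mathcal P[g](\lambda)=\int g|e_\lambda|^2dm$. Let $I_\lambda$ be the open arc with centre $\lambda/|\lambda|$ and $|I_\lambda|=1-|\lambda|$, with $I_0=\mathbb T$. Up to endpoints, every arc has this form. For $g\ge0$ we have $\langle g\rangle_{I_\lambda}\lesssim\mathcal P[g](\lambda)$.

We use three classical facts.

**(W1)** (Helson–Szegő and Hunt–Muckenhoupt–Wheeden; see [HMW], [Ga].) For a finite positive measure $\nu\neq0$ on $\mathbb T$, the projection $P_+$ is bounded on trigonometric polynomials in $L^2(\nu)$ if and only if $d\nu=v\,dm$ with $v\in A_2$. Its norm and $[v]_{A_2}$ are each bounded in terms of the other.

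**(W2)** ([HMW], [Ga].) If $v\in A_2$, then $v\,dm$ is doubling and $\mathcal P[v]\,\mathcal P[1/v]$ is bounded in $\mathbb D$. Moreover, there is $\varepsilon>0$ such that $\int_Iv\lesssim(|I|/|J|)^{2\varepsilon}\int_Jv$ for arcs $I\subset J$.

**(W3)** (Bloom's commutator theorem [Bl]; see [LOR] for the dependence of the constant.) Suppose $\nu^2\in A_2$, $g\in L^2$, and $\operatorname{osc}_Ig\le K\langle\nu\rangle_I$ for all arcs $I$. Then $\|P_-(gF)\|\le CK\|\nu F\|$ for analytic polynomials $F$, where $C$ depends only on a bound for $[\nu^2]_{A_2}$.

Suppose $|a|^2\in A_2$. Since $a$ is outer, Jensen's inequality gives $|a|^{\pm2}\le\mathcal P[|a|^{\pm2}]$ in $\mathbb D$. Hence (W2) and Hölder's inequality give
$$\mathcal P[|a|^{\pm2}](\lambda)\asymp\langle|a|^{\pm2}\rangle_{I_\lambda}\asymp|a(\lambda)|^{\pm2},\qquad\langle|a|\rangle_{I_\lambda}\asymp|a(\lambda)|. \tag{2.1}$$
Applying the last part of (W2) to $|a|^{-2}$, we get
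$$\langle|a|\rangle_J\lesssim(|J|/|I|)^{1/2-\varepsilon}\langle|a|\rangle_I\qquad(I\subset J). \tag{2.2}$$

For $g\in L^2$ define
$$h_g(\lambda)=\|P_-(ge_\lambda)\|.$$

**Lemma 2.1.**

(a) *$h_g(\lambda)^2-h_{zg}(\lambda)^2=|\widehat{ge_\lambda}(-1)|^2$, and $h_{z^ng}(\lambda)$ decreases to $0$ as $n\to\infty$.*

(b) *$\operatorname{osc}_{I_\lambda}(P_-g)\lesssim h_g(\lambda)$, and on $\mathbb T$*
$$|g-\mathcal P[g](\lambda)|\,|e_\lambda|\le|P_-(ge_\lambda)|+|P_-(\bar ge_\lambda)|.$$

(c) *Let $\lambda=(1-t)x$ and $\lambda'=(1-Rt)x$, where $x\in\mathbb T$ and $R\ge1$. If $k\ge1$ is an integer with $kRt\le1/4$, then*
$$h_g(\lambda)\le3R^{-1/2}h_g(\lambda')+2h_{z^kg}(\lambda).$$

*Proof.* Part (a) is Parseval's identity. Part (b) follows from the identities
$$P_-(ge_\lambda)=\big(P_-g-\mathcal P[P_-g](\lambda)\big)e_\lambda,\qquad g=P_-g+\hat g(0)+\overline{P_-\bar g}.$$

For (c), let $G=g/(1-\bar\lambda z)$ and $G_1=g/(1-\bar\lambda'z)$. Then $G-G_1=(\bar\lambda-\bar\lambda')zG/(1-\bar\lambda'z)$. By Cauchy–Schwarz, each Fourier coefficient of $G-G_1$ of negative index has modulus at most $(Rt)^{1/2}\|P_-G\|$. Using this for the indices $-k,\dots,-1$ gives
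$$\|P_-G\|\le\|P_-(z^kG)\|+\|P_-G_1\|+\tfrac12\|P_-G\|.$$
Absorb the last term and use $(1-|\lambda|^2)/(1-|\lambda'|^2)\le2/R$. ∎

## 3. A reformulation of convergence in $\mathcal H(b)$

For $n\in\mathbb Z$ and $F\in H^2$ put
$$\beta_n=\bar z^{\,n}b,\qquad X_nF=P_-\big(\bar\beta_nP_-(\beta_nF)\big).$$
Note that $X_n=0$ for $n\le0$. As in [GMR], we pass to the dual space.

**Lemma 3.1.** *Condition* (i) *holds if and only if $|a|^2\in A_2$ and*
$$\|X_nF\|\lesssim\|aF\|\qquad(n\in\mathbb Z,\ F\in H^2). \tag{3.1}$$

*Proof.* For $n\ge0$, let $S_nG=z^nP_-(\bar z^nG)$ be the orthogonal projection of $H^2$ onto the polynomials of degree less than $n$. Let $B=I-T_bT_{\bar b}$ and
$$\|G\|_*^2:=\langle BG,G\rangle=\|aG\|^2+\|P_-(\bar bG)\|^2\le\|G\|^2 .$$
Since polynomials are dense, (i) means that the $S_n$ are uniformly bounded on $\mathcal H(b)$. By Douglas's factorization lemma, this means $S_nBS_n\le C^2B$ for all $n$, that is,
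$$\|S_nG\|_*\le C\|G\|_*\qquad(n\ge0,\ G\in H^2). \tag{3.2}$$

Assume (3.2). Take $G=z^np$, with $p$ a trigonometric polynomial, and let $n\to\infty$. This gives $\|aP_-p\|\le C\|ap\|$, so $|a|^2\in A_2$. Next, $X_nF=P_-(\bar bS_n(bF))$, and
$$\|bF\|_*^2=\|abF\|^2+\|P_-(|a|^2F)\|^2\le\|aF\|^2 .$$
Thus (3.2) with $G=bF$ gives (3.1).

Conversely, $|a|^2\in A_2$ and (3.1) give $\|S_n(bF)\|_*\lesssim\|aF\|$. Write any $G\in H^2$ as $G=BG+bF$, with $F=P_+(\bar bG)$. Since $B^2\le B$, we have $\|S_nBG\|_*\le\|BG\|\le\|G\|_*$. Also $\|aF\|\le\|aG\|+\|P_-(\bar bG)\|\le2\|G\|_*$. This proves (3.2). ∎

The implication (ii)⇒(iii) follows from the identity
$$1-|\langle\beta_n\rangle_I|^2=\langle|a|^2\rangle_I+\big\langle|\beta_n-\langle\beta_n\rangle_I|^2\big\rangle_I \tag{3.3}$$
and the inequality $\langle|a|^{-2}\rangle_I^{-1/2}\le\langle|a|\rangle_I$. It remains to prove that (i) implies (iii), and that (iii) implies (i) and (ii).

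## 4. Proof that (i) implies (iii)

Assume $|a|^2\in A_2$ and (3.1). In particular $1/a\in H^2$. Define
$$x_n(\lambda)=\frac{h_{\bar\beta_n}(\lambda)}{|a(\lambda)|},\qquad y_n(\lambda)=h_{\beta_n/a}(\lambda),\qquad N_n=\max(x_n,y_n).$$
Informally, $x_n$ and $y_n$ measure the parts of $b$ near $\lambda$ with frequencies above and below $n$. We show that for each $\lambda$ one choice of $n$ bounds both.

**Step 1: $N_n$ controls the oscillation.** We have $P_-(\beta_ne_\lambda)=P_-\big(aP_-(\beta_ne_\lambda/a)\big)$. By (W1) for the weight $|a|^{-2}$, it follows that $\|a^{-1}P_-(\beta_ne_\lambda)\|\lesssim y_n(\lambda)$. Also $\|ae_\lambda\|\asymp|a(\lambda)|$ by (2.1). Lemma 2.1(b) and Cauchy–Schwarz now give
$$\mathcal P\big[\,|\beta_n-\mathcal P[\beta_n](\lambda)|\,\big](\lambda)\lesssim N_n(\lambda)\,|a(\lambda)|. \tag{4.1}$$
So it suffices to prove that $\sup_\lambda\inf_{n\ge0}N_n(\lambda)<\infty$.

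**Step 2: a product estimate.** We use a rank-one identity of the kind familiar from the study of Toeplitz products [Zh]. Let $\tau=(z-\lambda)/(1-\bar\lambda z)$. Since $H^2\ominus\tau H^2=\mathbb Ce_\lambda$, we have $\tau P_-g=P_-(\tau g)+\langle\tau g,e_\lambda\rangle e_\lambda$ for $g\in L^2$. Hence
$$P_-(\tau X_nF)-X_n(\tau F)=\langle\tau\beta_nF,e_\lambda\rangle\,P_-(\bar\beta_ne_\lambda).$$
By (3.1), the left side has norm $\lesssim\|aF\|$. Since $\tau\bar e_\lambda=ze_\lambda$ on $\mathbb T$,
$$\langle\tau\beta_nF,e_\lambda\rangle=\int\frac{\beta_ne_\lambda}{a}\;z\,aF\,dm .$$
As $aH^2$ is dense in $H^2$, the supremum of the modulus of this integral over $\|aF\|\le1$ is $y_n(\lambda)$. Therefore
$$x_n(\lambda)\,y_n(\lambda)\lesssim|a(\lambda)|^{-1}\qquad(n\in\mathbb Z). \tag{4.2}$$

**Step 3: a weak bound.** *There is $C_0$ such that every $\lambda$ admits $n\ge0$ with*
$$N_n(\lambda)\le C_0|a(\lambda)|^{-1/2}. \tag{4.3}$$

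Let $t=1-|\lambda|$. Since $1/a\in H^2$, we have $\|e_\lambda\|_{L^1}^2\lesssim t\log^2(2/t)\lesssim t^{1/2}\lesssim|a(\lambda)|$. By Lemma 2.1(a), $x_n(\lambda)$ decreases to $0$, and
$$x_n(\lambda)^2-x_{n+1}(\lambda)^2\lesssim|a(\lambda)|^{-1}.$$
If $x_0(\lambda)^2<|a(\lambda)|^{-1}$, take $n=0$, noting that $y_0=0$. Otherwise take the largest $n$ with $x_n(\lambda)^2\ge|a(\lambda)|^{-1}$. Then $x_n(\lambda)\asymp|a(\lambda)|^{-1/2}$, and (4.2) bounds $y_n(\lambda)$.

**Step 4: improvement from one scale to the next.** For $\lambda=(1-t)x$ write $\lambda'=(1-Rt)x$. By (2.1) and (2.2), we can fix $R$ so large that
$$3R^{-1/2}\max\big(1,|a(\lambda')|/|a(\lambda)|\big)\le\tfrac12\qquad\text{whenever }Rt\le\tfrac18.$$
Put $\eta=1/(100R)$.

*Claim. There is $C_1$ with the following property. If $Rt\le1/8$, $\mathcal P[|a|^2](\lambda)\le\eta$, and $\mathcal P[|\beta_n-c|](\lambda)\le\eta$ for some constant $c$, then*
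$$N_n(\lambda)\le\tfrac12N_n(\lambda')+C_1. \tag{4.4}$$

Choose an integer $k$ with $1/8\le kRt\le1/4$, and let $\ell(g)=\int ze_\lambda^2g\,dm$. For bounded $g$,
$$|\ell(g)|\le\min\big\{\mathcal P[|g|](\lambda),\ h_g(\lambda),\ \|ae_\lambda\|\,h_{g/a}(\lambda)\big\}.$$
Moreover $|\ell(\bar z^k)|=(1-|\lambda|^2)k|\lambda|^{k-1}\ge1/(16R)$, and $|c|\ge\mathcal P[|b|^2](\lambda)-\eta\ge1-2\eta$. So both $|\ell(\bar z^k\beta_n)|$ and $|\ell(\bar z^k\bar\beta_n)|$ are at least
$$\frac{1-2\eta}{16R}-\eta\ge\frac1{20R}.$$
Since $\bar z^k\beta_n=\beta_{n+k}$ and $\bar z^k\bar\beta_n=\bar\beta_{n-k}$, both $y_{n+k}(\lambda)$ and $x_{n-k}(\lambda)$ are $\gtrsim|a(\lambda)|^{-1}$. By (4.2), both $x_{n+k}(\lambda)$ and $y_{n-k}(\lambda)$ are $\lesssim1$. Lemma 2.1(c), applied to $\bar\beta_n$ and to $\beta_n/a$, gives
$$x_n(\lambda)\le\tfrac12x_n(\lambda')+2x_{n+k}(\lambda),\qquad y_n(\lambda)\le\tfrac12y_n(\lambda')+2y_{n-k}(\lambda).$$
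This proves the claim.

**Step 5: induction along radii.** Let $\delta>0$ be small and put $M=\max(2C_1,C_0\delta^{-1/2})$. Call $\lambda$ *good* if $N_n(\lambda)\le M$ for some $n\ge0$. By (4.3), every point with $|a(\lambda)|\ge\delta$ is good.

Suppose $|a(\lambda)|<\delta$. For small $\delta$, this forces $Rt\le1/8$ and $\mathcal P[|a|^2](\lambda)\le\eta$. Suppose also that $\lambda'$ is good, with integer $n$, and let $c=\mathcal P[\beta_n](\lambda')$. Harnack's inequality, (4.1) and (2.2) give
$$\mathcal P[|\beta_n-c|](\lambda)\lesssim\mathcal P[|\beta_n-c|](\lambda')\lesssim M|a(\lambda')|\lesssim M\delta,$$
with constants independent of $\delta$. Since $M\delta\to0$ as $\delta\to0$, we may fix $\delta$ so that the left side is at most $\eta$. Then (4.4) shows that $\lambda$ is good.

The sequence $\lambda,\lambda',\lambda'',\dots$ reaches $\{|a|\ge\delta\}$ in finitely many steps. Hence every point is good, and (4.1) gives (iii). ∎

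## 5. Proof that (iii) implies (i) and (ii)

Assume (iii). For every arc $I$, choose $n_I\ge0$ and $c_I=\langle\beta_{n_I}\rangle_I$ with
$$\langle|b-c_Iz^{n_I}|\rangle_I\lesssim\langle|a|\rangle_I. \tag{5.1}$$
Let $\Omega=\{\lambda\in\mathbb D:|a(\lambda)|<\delta\}$. We take $\delta$ small, so that in particular $\Omega\subset\{|\lambda|>1/2\}$, and such that $\{x\in\mathbb T:|a(x)|=\delta\}$ has measure zero.

**Step 1: one frequency for each component.** *If $\delta$ is small enough, each component $U$ of $\Omega$ admits an integer $n_U\ge0$ such that, uniformly in $U$,*
$$\operatorname{osc}_{I_\lambda}\beta_{n_U}\lesssim|a(\lambda)|\qquad(\lambda\in U). \tag{5.2}$$

In this step, constants do not depend on $\delta$. Let $d=\operatorname{diam}U$. By the minimum modulus principle $\overline U$ meets $\mathbb T$, so $1-|\lambda|\le d$ on $U$.

Let $\lambda\in U$ and $1-|\lambda|\le s\le d$. There is a path $\Gamma$ in $U$ that starts at $\lambda$ and ends on first reaching distance $s/3$ from $\lambda$. The union $I_\Gamma=\bigcup_{\xi\in\Gamma}I_\xi$ is an arc containing $I_\lambda$, and $|I_\Gamma|\asymp s$. By (2.1), $\langle|a|^{-2}\rangle_{I_\xi}\gtrsim\delta^{-2}$ for all $\xi\in\Gamma$. The Vitali covering lemma therefore gives $\langle|a|^{-2}\rangle_{I_\Gamma}\gtrsim\delta^{-2}$.

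Taking $s=d$ and using $|a|^{-2}\in L^1$, we get $d\lesssim\delta^2$. Taking $s=\min(|I|,d)$ and using doubling and (2.1), we get
$$\langle|a|\rangle_I\lesssim\delta\qquad\text{whenever }\lambda\in U,\ I\supset I_\lambda,\ |I|\le2d. \tag{5.3}$$

Choose an arc $J$ with $|J|=2d$ that contains all the arcs $I_\lambda$, $\lambda\in U$, and set $n_U=n_J$. Given $\lambda\in U$, choose arcs $I_\lambda=J_0\subset J_1\subset\dots\subset J_p=J$ with $|J_j|=2^j|I_\lambda|$ for $j<p$, and $|J_p|\le2|J_{p-1}|$. For consecutive arcs $I=J_j$ and $I'=J_{j+1}$, (5.1), (2.2) and (5.3) give
$$\big\langle|c_Iz^{n_I-n_{I'}}-c_{I'}|\big\rangle_I\lesssim\langle|a|\rangle_I\lesssim\delta.$$
For small $\delta$ we also have $|c_I|\ge1/2$, because $|b|\ge1-|a|$. Now
$$\inf_{c\in\mathbb C}\langle|z^k-c|\rangle_I\gtrsim\min(1,|k||I|)\qquad(k\in\mathbb Z).$$
Hence, for small $\delta$, using (2.2) again,
$$|n_I-n_{I'}|\lesssim\frac{\langle|a|\rangle_I}{|I|}\lesssim2^{-j/2}\frac{|a(\lambda)|}{|I_\lambda|}.$$
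Summing over $j$ gives $|n_{I_\lambda}-n_U|\,|I_\lambda|\lesssim|a(\lambda)|$. So $z^{n_{I_\lambda}-n_U}$ varies by $O(|a(\lambda)|)$ on $I_\lambda$, and (5.1) yields (5.2).

From now on $\delta$ is fixed, and constants may depend on it.

**Step 2: splitting the weight.** Let $V$ be any union of components of $\Omega$. Let $E_V$ be the set of $x\in\mathbb T$ such that $rx\in V$ for all $r$ near $1$. For a.e. $x$, either $|a(x)|<\delta$ and the radius eventually stays in one component, or $|a(x)|>\delta$ and it eventually stays outside $\Omega$. Define a weight on $\mathbb T$ and a function on $\mathbb D$ by
$$\nu_V=\begin{cases}|a|&\text{on }E_V,\\ \delta&\text{on }\mathbb T\setminus E_V,\end{cases}\qquad\rho_V=\begin{cases}|a|&\text{on }V,\\ \delta&\text{on }\mathbb D\setminus V.\end{cases}$$
We claim that, uniformly in $V$,
$$\mathcal P[\nu_V^{\pm2}]\lesssim\rho_V^{\pm2}\quad\text{on }\mathbb D. \tag{5.4}$$

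We use the following maximum principle: *if $g\in L^1$ is real, $g\le0$ a.e. on $E_V$, and $\mathcal P[g]\le0$ on $\mathbb D\cap\partial V$, then $\mathcal P[g]\le0$ on $V$.* Indeed, $1_V\max(\mathcal P[g],0)$ is subharmonic, is dominated by $\mathcal P[|g|]$, and has radial limit $0$ a.e. Its circular means therefore tend to $0$, so it vanishes. Note that $|a|=\delta$ on $\mathbb D\cap\partial V$.

Since $\nu_V\le\delta$, the estimate (5.4) with exponent $2$ holds off $V$. On $\mathbb D\cap\partial V$ we have $\mathcal P[\nu_V^2]\le\delta^2\le\mathcal P[|a|^2]$. The maximum principle for $g=\nu_V^2-|a|^2$ gives $\mathcal P[\nu_V^2]\le\mathcal P[|a|^2]\lesssim|a|^2$ on $V$.

For the exponent $-2$, put $V'=\Omega\setminus V$. Since $\nu_V^{-2}\le|a|^{-2}+\delta^{-2}$, (2.1) gives the estimate off $V'$. In particular $\mathcal P[\nu_V^{-2}]\le C\delta^{-2}$ on $\mathbb D\cap\partial V'$, with $C\ge1$. As $\nu_V=\delta$ on $E_{V'}$, the maximum principle for $g=\nu_V^{-2}-C\delta^{-2}$ extends this bound to $V'$. This proves (5.4).

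Consequently, uniformly in $V$ and $\lambda$,
$$[\nu_V^2]_{A_2}\lesssim1,\qquad\langle\nu_V\rangle_{I_\lambda}\asymp\rho_V(\lambda). \tag{5.5}$$

**Step 3: proof of (ii).** Let $U$ be a component. By (5.2) and (5.5), $\operatorname{osc}_{I_\lambda}\beta_{n_U}\lesssim\langle\nu_U\rangle_{I_\lambda}$ for $\lambda\in U$. For $\lambda\notin U$ the same estimate is trivial, since $\rho_U(\lambda)=\delta$. Apply (W3) to $\beta_{n_U}$ and to $\bar\beta_{n_U}$, and test on $e_\lambda$. By (5.4),
$$h_{\beta_{n_U}}(\lambda)+h_{\bar\beta_{n_U}}(\lambda)\lesssim\|\nu_Ue_\lambda\|\lesssim|a(\lambda)|\qquad(\lambda\in U). \tag{5.6}$$
By Lemma 2.1(b), (2.1) and (3.3), this gives $1-|\langle\beta_{n_U}\rangle_{I_\lambda}|^2\lesssim|a(\lambda)|^2$ for $\lambda\in U$. For $\lambda\notin\Omega$, the average $\langle|a|^{-2}\rangle_{I_\lambda}$ is bounded. Thus (ii) holds.

**Step 4: proof of (i).** We verify (3.1). As in the Axler–Chang–Sarason theorem [ACS], the point is that at each place one of two Hankel operators is small.

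Fix $n$. Let $V_1$ be the union of the components with $n_U\le n$, let $V_2=\Omega\setminus V_1$, and write $\nu_i=\nu_{V_i}$. By (5.6) and the monotonicity in Lemma 2.1(a),
$$h_{\bar\beta_n}\lesssim\rho_{V_1},\qquad h_{\beta_n}\lesssim\rho_{V_2}\qquad\text{on }\mathbb D.$$
(Off $V_1$ and $V_2$ respectively, these bounds are trivial.) Lemma 2.1(b) and (5.5) allow us to apply (W3) to $P_-\bar\beta_n$ and $P_-\beta_n$. By density of the polynomials in $H^2$, we obtain, uniformly in $n$,
$$\|P_-(\bar\beta_nG)\|\lesssim\|\nu_1G\|,\qquad\|P_-(\beta_nG)\|\lesssim\|\nu_2G\|\qquad(G\in H^2).$$

Given $F\in H^2$, put $E=E_{V_1}$ and write $F=F_1+F_2$, with $F_1=P_+(1_EF)$ and $F_2=P_+(1_{\mathbb T\setminus E}F)$. We have $\nu_1=|a|$ on $E$, and $\nu_2\le|a|$ a.e. off $E$. So (W1) gives
$$\|aF_1\|+\|\nu_1F_1\|+\|\nu_2F_2\|\lesssim\|aF\|.$$
Hence $\|X_nF_2\|\le\|P_-(\beta_nF_2)\|\lesssim\|aF\|$. For $F_1$, use the identity
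$$X_nF_1=-P_-(|a|^2F_1)-P_-\big(\bar\beta_nP_+(\beta_nF_1)\big).$$
Together with (W1), it gives
$$\|X_nF_1\|\lesssim\|aF_1\|+\|\nu_1P_+(\beta_nF_1)\|\lesssim\|aF_1\|+\|\nu_1F_1\|\lesssim\|aF\|.$$
This proves (3.1) and completes the proof of Theorem A. ∎

## 6. Two examples

For $j\ge10$, put $\theta_j=2^{-j}$, $\ell_j=\theta_j^{7/4}$ and $J_j=\{e^{it}:|t-\theta_j|<2\ell_j\}$. These arcs are disjoint. Define the outer function $a$ by
$$|a(e^{it})|=\tfrac12\min\big(1,|t-\theta_j|/\ell_j\big)^{1/4}\ \text{ on }J_j,\qquad|a|=\tfrac12\ \text{ elsewhere}.$$
On each $J_j$, $|a|^2$ is a rescaling of one fixed $A_2$ weight, and $\langle|a|\rangle_I\gtrsim|I|/\ell_j$ for $I\subset J_j$. If $I$ lies in no $J_j$, then $\langle|a|^{-2}\rangle_I\lesssim1$. Thus $|a|^2\in A_2$, and the oscillation condition in (iii) need only be checked on subarcs of the $J_j$.

Let $b_0$ be outer with $|b_0|^2=1-|a|^2$. Then
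$$\mathcal P[|b_0-b_0(\lambda)|^2](\lambda)\le1-|b_0(\lambda)|^2\le\mathcal P[-\log(1-|a|^2)](\lambda)\lesssim|a(\lambda)|^2,$$
so $\operatorname{osc}_Ib_0\lesssim\langle|a|\rangle_I$ for all $I$. Let $u(z)=\exp\big(-\frac{1+z}{1-z}\big)$. Then $u(e^{it})=e^{i\varphi(t)}$ with $\varphi(t)=-\cot(t/2)$.

**Convergence outside Sarason's class.** Take $b=ub_0$ and $n_j=\lfloor\varphi'(\theta_j)\rfloor$. On $J_j$ we have $|\varphi'-n_j|\lesssim1+\ell_j\theta_j^{-3}\lesssim1/\ell_j$. So for $I\subset J_j$,
$$\operatorname{osc}_I(\bar z^{\,n_j}b)\lesssim|I|/\ell_j+\operatorname{osc}_Ib_0\lesssim\langle|a|\rangle_I.$$
Hence Taylor series converge in $\mathcal H(b)$. However, at $\lambda_j=(1-\theta_j^{15/8})e^{i\theta_j}$ we have $u(\lambda_j)\to0$ and, by (2.1), $a(\lambda_j)\to0$. Therefore $\mathcal H(b)\ne aH^2$.

**Divergence with the same boundary modulus.** Take $b(z)=u(e^{-i\theta_{10}}z)b_0(z)$ and $I=\{e^{it}:s<t-\theta_{10}<2s\}$. Van der Corput's second-derivative estimate gives $\sup_n|\langle\bar z^nb\rangle_I|\lesssim s^{1/2}+\operatorname{osc}_Ib_0$, which tends to $0$ as $s\to0$. Since $\langle|a|^{-2}\rangle_I\to\infty$, condition (ii) fails.

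## 7. Proof of Theorem B

For $\zeta\in\overline{\mathbb D}$, put $D_\zeta(f)=\|g\|^2$ if $f=c+(z-\zeta)g$ with $c\in\mathbb C$ and $g\in H^2$, and $D_\zeta(f)=\infty$ otherwise. The formula of Richter–Sundberg and Aleman [RS, Al] (see also [MR2]) states that
$$\mathcal D_\omega(f)=\int_{\overline{\mathbb D}}D_\zeta(f)\,d\mu(\zeta). \tag{7.1}$$
Let $L$ be the backward shift. For polynomials $f$ we have $D_\zeta(f)=\|Q_\zeta f\|^2$, where
$$Q_\zeta f=\frac{f-f(\zeta)}{z-\zeta}=\sum_{j\ge1}\zeta^{j-1}L^jf .$$

**Lemma 7.1.** *If $\hat f$ is supported in $[n/8,8n]$, then $\mathcal D_\omega(f)\asymp\int|f|^2W_n\,dm$, with absolute constants.*

*Proof.* Let $\lambda=r_n\zeta$. On polynomials of degree at most $8n$, the commuting operators $Q_\zeta$ and $Q_\lambda$ have $H^2$ operator norm at most $8n$, and $Q_\zeta-Q_\lambda=(\zeta-\lambda)Q_\zeta Q_\lambda$. Since $|\zeta-\lambda|\le1/n$, the norms $\|Q_\zeta f\|$ and $\|Q_\lambda f\|$ agree within a factor of $9$. Next,
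$$\|Q_\lambda f\|^2=\frac{\mathcal P[|f|^2](\lambda)-|f(\lambda)|^2}{1-|\lambda|^2}.$$
As $f$ vanishes to order at least $n/8$ at $0$, we have $|f(\lambda)|^2\le e^{-1/4}\mathcal P[|f|^2](\lambda)$. Hence $D_\zeta(f)\asymp\int|f(x)|^2|x-r_n\zeta|^{-2}dm(x)$. Integrate against $\mu$. ∎

We regard a sequence $(u_k)$ depending on $n$ as a Fourier multiplier, and "bounded" below means bounded uniformly in $n$. We need two criteria.

**(M1)** If $u_k=0$ for $k>8n$ and $|u_{k+1}-u_k|\lesssim1/n$ for $k\ge0$, then $u$ is bounded on $\mathcal D_\omega$. This follows from [MR2]; see [MPR1, Theorems 2.1(i) and 2.2(i)].

**(M2)** A convolution kernel dominated by $Cn(1+n|1-z|)^{-3}$ is bounded on $L^2(W_n)$. This follows from Schur's test and the elementary inequality
$$W_n(x)\le(1+n|x-y|)^2W_n(y). \tag{7.2}$$
By summation by parts, (M2) applies to any multiplier with $\sum_{k\in\mathbb Z}|u_k|\lesssim n$ and $\sum_{k\in\mathbb Z}|\Delta^3u_k|\lesssim n^{-2}$, where $\Delta$ is the difference operator.

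**Lemma 7.2.** *Let $\alpha\ge0$. Then $(C,\alpha)$ converges in $\mathcal D_\omega$ if and only if convolution with*
$$\kappa_n(z)=n^{-\alpha}(1-r_n\bar z)^{-1-\alpha}$$
*is bounded on $L^2(W_n)$.*

*Proof.* Let $c_k=A^\alpha_{n-k}/A^\alpha_n$ for $0\le k\le n$, and let $d_k=n^{-\alpha}A_{n-k}^\alpha r_n^{n-k}$ for all integers $k\le n$. Extend both by zero. Convergence of $(C,\alpha)$ is equivalent to boundedness of $c$ on $\mathcal D_\omega$. The kernel of $d$ is $z^n\kappa_n$, and multiplying a kernel by a power of $z$ does not change its operator norm on $L^2(W_n)$.

Fix smooth functions $\psi$ and $\chi$, with $\psi=1$ on $[1/2,2]$ and supported in $[1/4,4]$, and $\chi=1$ on $[1/4,4]$ and supported in $[1/8,8]$. We use the same letters for the multipliers $\psi(k/n)$ and $\chi(k/n)$. Recall that $A_j^\alpha\asymp j^\alpha$ and $\Delta^lA_j^\alpha=O(j^{\alpha-l})$. The lemma follows from four observations.

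1. The multiplier $c(1-\psi)$ is supported in $[0,n/2]$, and is bounded on $\mathcal D_\omega$ by (M1).
2. The multiplier $\chi$ is bounded on both spaces, and $c\psi=c\psi\chi$. By Lemma 7.1, $c\psi$ is bounded on $\mathcal D_\omega$ if and only if it is bounded on $L^2(W_n)$.
3. The multipliers $r_n^{\pm(n-k)}\chi(k/n)$ satisfy (M2). So $c\psi$ is bounded on $L^2(W_n)$ if and only if $d\psi$ is.
4. The multiplier $d(1-\psi)$ is supported where $j=n-k\ge n/2$. Its differences of order $l\le3$ are $O\big(n^{-l}(1+j/n)^\alpha e^{-j/n}\big)$, so it satisfies (M2). ∎

**Proof of (a).** Let $\alpha=0$, and let $T_n$ be convolution with $\kappa_n$. It is the projection onto non-positive frequencies, followed by convolution with a Poisson kernel. If $\sup_n[W_n]_{A_2}<\infty$, it is bounded by (W1) and Muckenhoupt's maximal theorem.

Conversely, suppose $T_n$ is bounded. The identity $T_ng-r_n\bar z\,T_n(zg)=\int g\,dm$ gives $\int W_n\int W_n^{-1}\lesssim1$. This gives the $A_2$ bound for arcs with $|I|\ge1/12$, and (7.2) gives it for $|I|\le1/n$.

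For any other arc $I$, let $I'$ be $I$ rotated through twice its length. On each of $I\times I'$ and $I'\times I$, the function $\operatorname{Im}\kappa_n(x\bar y)$ has constant sign and modulus $\gtrsim1/|I|$. Testing on $1_I/W_n$ and $1_{I'}/W_n$ gives
$$\langle W_n\rangle_{I'}\langle W_n^{-1}\rangle_I\lesssim1,\qquad\langle W_n\rangle_I\langle W_n^{-1}\rangle_{I'}\lesssim1.$$
Multiply these and use $\langle W_n\rangle_{I'}\langle W_n^{-1}\rangle_{I'}\ge1$. ∎

**Proof of (b).** Put $K_n(z)=n(1+n|1-z|)^{-1-\alpha}$, so that $K_n\asymp|\kappa_n|$. Boundedness of $K_n$ on $L^2(W_n)$ therefore implies that of $\kappa_n$.

The converse holds for $0<\alpha\le1$. If $z=e^{i\theta}$ with $0<\theta<2\pi$, then $-\bar z(1-\bar z)^{-1-\alpha}$ has argument $(1-\alpha)(\pi-\theta)/2$. The cosine of this angle is at least $\sin(\pi\alpha/2)>0$. Since $(1-r_n\bar z)/(1-\bar z)=1+O\big(1/(n|1-z|)\big)$, there are constants $C,C'$ depending only on $\alpha$ with
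$$K_n\le C\operatorname{Re}(-\bar z\kappa_n)+C'n(1+n|1-z|)^{-3}.$$
Conjugating a kernel preserves its operator norm. So if $\kappa_n$ is bounded, then $K_n$ is bounded, by (M2).

Let $\mathcal G_1$ be the dyadic grid on $\mathbb T$, and let $\mathcal G_2$ be its rotation by one third of a turn. Every arc lies in an arc of comparable length from one of these grids. Hence
$$K_n(x\bar y)\asymp\sum_{i=1}^2\ \sum_{J\in\mathcal G_i,\ |J|\ge1/n}(n|J|)^{-\alpha}\,\frac{1_J(x)1_J(y)}{|J|}. \tag{7.3}$$
We use the testing theorem for positive dyadic operators [NTV, Tr]. Let $Tg=\sum_Jt_J\langle g\rangle_J1_J$ with $t_J\ge0$. Then $\|T\|^2_{L^2(W)\to L^2(W)}$ is comparable, with absolute constants, to the least $C$ such that
$$\int_J\big(T(v1_J)\big)^2v^{-1}\,dm\le C\int_Jv\,dm$$
for all dyadic $J$ and both $v=W^{\pm1}$. By (7.3), condition (1.1) therefore implies boundedness of $K_n$. Conversely, if $K_n$ is bounded on $L^2(W_n)$, then by symmetry it is bounded on $L^2(1/W_n)$, and testing on $v1_I$ gives (1.1). ∎

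**Proof of (c).** The operator $g\mapsto\langle g\rangle_I1_I$ has norm $(\langle W_n\rangle_I\langle W_n^{-1}\rangle_I)^{1/2}$ on $L^2(W_n)$. If $\alpha>\gamma>\alpha(\omega)$, the arcs of length $2^{-j}\ge1/n$ in (7.3) thus contribute an operator of norm $\lesssim(n2^{-j})^{\gamma-\alpha}$. These norms have bounded sum, so $(C,\alpha)$ converges.

Conversely, suppose $(C,\alpha)$ converges, with $0<\alpha\le1$. Then $K_n$ is bounded. For $|I|\ge1/n$ we have $K_n(x\bar y)\gtrsim(n|I|)^{-\alpha}|I|^{-1}$ on $I\times I$, so $\langle W_n\rangle_I\langle W_n^{-1}\rangle_I\lesssim(n|I|)^{2\alpha}$. Together with (7.2), this gives $\alpha\ge\alpha(\omega)$. The case $\alpha=0$ is covered by (a). Finally, $\alpha(\omega)\le1/2$, because $(C,\alpha)$ converges for all $\alpha>1/2$ [MPR1]. ∎

**Proof of the Corollary.**

1. If $d\mu=v\,dm$ with $v\in A_2$, then $P_+$ has the same bound for every rotation of $v$, and hence for the averages $\omega(r_n\cdot)$ of these rotations. Conversely, a uniform bound for $P_+$ on $L^2(\omega(r_n\cdot))$ passes to the weak-* limit $\mu$. Apply (W1) and (a).

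2. We have $\int W_n\,dm\asymp n$, while $W_n\lesssim1$ on a fixed arc. So $\langle W_n\rangle_{\mathbb T}\langle W_n^{-1}\rangle_{\mathbb T}\gtrsim n$.

3. Here $\omega(r_nx)\asymp|1-x|^s+1/n$. This is comparable to a constant on $I$ if $|I|\le n^{-1/s}$ or $\operatorname{dist}(1,I)\ge|I|$. For the other arcs,
$$\langle W_n\rangle_I\langle W_n^{-1}\rangle_I\lesssim|I|^{s-1}n^{1-1/s}\le(n|I|)^{1-1/s}.$$
For $I=\mathbb T$ the left side is $\asymp n^{1-1/s}$. ∎

## 8. Proof of Theorem C

For $f\in H^2$ define $\mathcal Rf=\sup_{n\ge0}|L^nf|$ a.e. on $\mathbb T$. Since $|L^{n+1}f|=|f-s_nf|$ there, the Carleson–Hunt theorem [Ca, Hu] gives $\|\mathcal Rf\|\le K\|f\|$, with $K$ absolute. Also
$$s^*f:=\sup_n|s_nf|\le2\,\mathcal Rf\quad\text{a.e.}$$
We claim that
$$\mathcal E(\mathcal Rf)\le4K^2\big(\|f\|^2+\mathcal D_\omega(f)\big). \tag{8.1}$$
The proof uses the fact that $L$ commutes with difference quotients, in the spirit of Kinnunen's argument [Ki] for the Hardy–Littlewood maximal function.

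Let $f$ be a polynomial, let $\zeta\in\overline{\mathbb D}$, and put $c=\max_n|L^nf(\zeta)|$. For $x\in\mathbb T$,
$$|\mathcal Rf(x)-c|\le\max_n|L^nf(x)-L^nf(\zeta)|=|x-\zeta|\,\mathcal R(Q_\zeta f)(x).$$
Thus $\mathcal Rf=c+(z-\zeta)g$, where $g\in L^2$ and $\|g\|\le K\|Q_\zeta f\|$. It follows that
$$P_+\mathcal Rf=c+\hat g(-1)+(z-\zeta)P_+g,$$
so $D_\zeta(P_+\mathcal Rf)\le K^2D_\zeta(f)$. Now apply (7.1) and the identity $\mathcal E(u)=\|u\|^2+4\mathcal D_\omega(P_+u)$. This proves (8.1) for polynomials. For general $f$, take polynomials $p_j\to f$ in $\mathcal D_\omega$. Then $|\mathcal Rf-\mathcal Rp_j|\le\mathcal R(f-p_j)\to0$ in $L^2$, and Fatou's lemma gives (8.1).

The set $\{s^*f>t\}$ is open, and $2\mathcal Rf/t\ge1$ a.e. on it. So (8.1) gives the capacitary inequality.

Next choose polynomials $p_j$ with $\|f-p_j\|^2+\mathcal D_\omega(f-p_j)\le16^{-j}$, and let
$$O_N=\bigcup_{j\ge N}\{s^*(f-p_j)>2^{-j}\}.$$
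The function $\sum_{j\ge N}2^{j+1}\mathcal R(f-p_j)$ is at least $1$ a.e. on this open set. By (8.1), $c_\omega(O_N)\lesssim4^{-N}$. Off $O_N$ we have $|s_nf-p_j|\le2^{-j}$ whenever $j\ge N$ and $n\ge\deg p_j$, so $s_nf$ converges uniformly there. Hence the Taylor series converges outside $\bigcap_NO_N$, which has capacity zero.

Finally, let $c_\omega(E)=0$. Choose $u_j\ge0$ with $u_j\ge1$ a.e. near $E$ and $\mathcal E(u_j)\le4^{-j}$. Then $f=P_+\sum_ju_j$ belongs to $\mathcal D_\omega$, and $\operatorname{Re}f(rx)\to\infty$ as $r\to1$ for every $x\in E$. By Abel's theorem, the Taylor series of $f$ diverges at every point of $E$. ∎
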